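\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\usp}{\mathfrak{usp}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\Large\boldmath Anti-de Sitter Vacua with $N>8$ in\\[1ex]
Maximal Gauged $D=3$ Supergravities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the anti-de Sitter vacua of maximal gauged three-dimensional supergravity that preserve more than half of the supersymmetry, with no assumption on the gauge group. The $N=16$ vacua are exactly the twelve AdS vacua studied by Fischbacher, Nicolai and Samtleben, and their $SO(4,4)^2$ vacuum is the only gauged Minkowski vacuum with $N=16$.

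In addition, there are a one-parameter family with $N=(6,6)$ and a two-parameter family with $N=(6,4)$, in contrast to four dimensions, where no AdS vacuum lies between half-maximal and maximal supersymmetry. Both families lie on exactly flat directions of the $SO(6,2)^2$ potential, and we give their complete mass spectra in closed form. There are no other AdS vacua with $N>8$. In particular, $N=9,11,13,14,15$ do not occur.
\end{abstract}

\section{Introduction}

A maximal ($N=16$) gauged supergravity in three dimensions \cite{NS1,NS2} is specified by an embedding tensor of $E_{8(8)}$ that obeys one linear and one quadratic constraint. Unusually many of these theories have a fully supersymmetric ground state. Fischbacher, Nicolai and Samtleben \cite{FNS} analyzed thirteen semisimple gaugings with this property, twelve with an AdS vacuum and one with a Minkowski vacuum. They also located several other stationary points, the most supersymmetric of which has $N=(2,2)$. Later work added non-semisimple and complex gaugings \cite{FNS2}, a family of gaugings with $N=(4,4)$ vacua \cite{HS}, and many numerical stationary points of the compact theory \cite{Fi}. The gaugings themselves have not been classified, so the study of individual potentials cannot tell which highly supersymmetric vacua exist.

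Two earlier results come closest to this question. In four dimensions, Gallerati, Samtleben and Trigiante \cite{GST} determined the AdS vacua of maximal supergravity with $N>2$ and showed that none has $4<N<8$. In three dimensions, Deger, Eloy and Samtleben \cite{DES} classified the chiral $N=(8,0)$ vacua of half-maximal supergravity with at most eight matter multiplets, and tested which of them embed into the maximal theory.

In this paper we solve the constraints of the maximal theory for all AdS vacua with $N=p+q>8$, where $p$ and $q$ count the left and right supersymmetries. Up to $E_{8(8)}$ transformations, rescaling of the coupling and exchange of left and right, the complete list is
\begin{equation}\label{result}
\begin{tabular}{|c|c|c|c|}\hline
$N$ & gauge group & superisometries & vacua\\ \hline\hline
$16$ & see \eqref{twelve} & see \eqref{twelve} & twelve\\ \hline
$(6,6)$ & $SO(6,2)^2$ & $SU(3|1,1)\times SU(3|1,1)$ & one parameter\\ \hline
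$(6,4)$ & $SO(6,2)^2$ & $SU(3|1,1)\times PSU(2|1,1)$ & two parameters\\ \hline
\end{tabular}
\end{equation}
where central extensions are not displayed. The first line says that the list of \cite{FNS} is complete among all gaugings. We prove the same for the $N=16$ Minkowski vacuum. The other two lines are, to our knowledge, new. They make up a moduli space $SU(2,1)/U(2)$ through the $N=16$ vacuum of the $SO(6,2)^2$ theory. On it the cosmological constant is fixed, while the gravitino masses grow without bound. The search for stationary points of this theory in \cite{FNS} was confined to singlets of the diagonal $SO(6)$, and the new vacua break that group.

The new vacua preserve 24 and 20 real supercharges. By the theorem of \cite{HLP}, they therefore cannot arise from smooth warped $AdS_3$ solutions of ten- or eleven-dimensional supergravity on a closed internal manifold. We make no claim about vacua with $N\leq 8$, about Minkowski vacua with $N<16$, or about gaugings that have no action.

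Two ideas are taken from earlier work. We move the vacuum to the origin of the scalar manifold and treat the embedding tensor as the unknown \cite{DGR,DI}. As in \cite{GST}, we organize the problem by the action of the R-symmetry on the massive gravitinos. All derivations are analytic.

Section~2 collects the constraints, the mass matrices and the possible R-symmetries. Section~3 treats $N=16$. In section~4 we construct the new vacua and compute their spectra, and in section~5 we prove that there are no others. The appendices contain our root conventions and the table of masses.

\section{Embedding tensor and mass matrices}

\subsection{The constraints}

We use the normalizations of \cite{NS2,FNS}. The algebra $\fe_{8(8)}$ is spanned by the generators $X^{IJ}$ of $\so(16)$ and by spinors $\Sigma\in{\bf 128}_s$. These are orthonormal for a positive scalar product $\langle\,,\rangle$. The invariant form $\eta$ equals $-\langle\,,\rangle$ on $\so(16)$ and $+\langle\,,\rangle$ on the spinors. We place the vacuum at $\cV=I$ and regard the embedding tensor as an operator $T$, with $\Theta(x,y)=\eta(x,Ty)$. The gauge algebra is $\im T$.

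The linear constraint expresses $\Theta$ through a symmetric matrix $A_1$, a four-form $\Xi$, and spinors $A_2^I\in{\bf 128}_c$ with $\Gamma^IA_2^I=0$. In an eigenbasis of $A_1$, with eigenvalues $\mu_I$,
\begin{align}
TX^{IJ}&=-\oa X^{IJ}+\tfrac12\big(\Gamma^IA_2^J-\Gamma^JA_2^I\big)\;,\qquad
\Theta(\Sigma,\Sigma')=\langle\Sigma,\oc\,\Sigma'\rangle\;,\nonumber\\
\oa X^{IJ}&=\tfrac12(\mu_I+\mu_J)X^{IJ}+\sum_{K<L}\Xi_{IJKL}X^{KL}\;,\label{T}\\
\oc&=\theta+\tfrac1{96}\,\Xi_{IJKL}\Gamma^{IJKL}\;,\qquad \theta=-\tfrac1{16}\tr A_1\;.\nonumber
\end{align}
We let $\oc$ act on spinors of both chiralities. On ${\bf 128}_s$ it is the vector mass matrix, and on ${\bf 128}_c$ it gives the fermion mass matrix $A_3=2\oc$.

The quadratic constraint states that $\Theta$ is gauge invariant,
\begin{equation}\label{QC}
[u,Ty]=T[u,y]\qquad\text{for all } u\in\im T\;,\quad y\in\fe_{8(8)}\;.
\end{equation}
In particular, a gauge generator that lies in $\so(16)$ leaves $A_1$, $A_2$ and $\Xi$ separately invariant. We need two further results of \cite{NS2}. The first is the Ward identity
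\begin{equation}\label{Ward}
A_1^{IK}A_1^{KJ}-\tfrac12\langle A_2^I,A_2^J\rangle=m^2\,\delta^{IJ}\;,\qquad V=-2g^2m^2\;.
\end{equation}
The second is the variation along a noncompact direction $\Sigma$ (no sum over $I$),
\begin{equation}\label{var}
\delta A_1^{IJ}=\langle\Sigma,\Gamma^{(I}A_2^{J)}\rangle\;,\quad
\delta A_2^I=\tfrac12\Gamma^ID_I\Sigma\;,\quad
D_I\equiv 2\,\Gamma^I\oc\,\Gamma^I-\oc+\mu_I\;.
\end{equation}

The unbroken supersymmetries are the directions in which $A_2^I=0$. For an AdS vacuum we scale $\Theta$ so that $m=1$. Then
\begin{equation}
\R^{16}=W_L\oplus W_R\oplus W_B\;,
\end{equation}
with dimensions $p$, $q$ and $n=16-p-q$, where $A_1=+1$ on $W_L$ and $A_1=-1$ on $W_R$. On the broken directions $b\in W_B$, \eqref{Ward} gives
\begin{equation}\label{massive}
|\mu_b|>1\;,\qquad |A_2^b|^2=2(\mu_b^2-1)\;.
\end{equation}
Indices $i,j,k$ will refer to unbroken directions. The map $\Theta\to-\Theta$ exchanges $W_L$ and $W_R$.

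The scalar masses follow from the same identities. Fix $i\in W_L$. By \eqref{Ward}, $V/g^2=|A_2^i|^2-2\sum_J(A_1^{iJ})^2$ everywhere on the scalar manifold. Along the geodesic $\exp(\tau\Sigma)$, \eqref{var} gives to leading order
\[
A_2^i=\tfrac{\tau}2\Gamma^iD_i\Sigma\;,\quad
A_1^{ii}=1+\tfrac{\tau^2}4\langle\Sigma,D_i\Sigma\rangle\;,\quad
A_1^{ib}=\tfrac\tau2\langle\Sigma,\Gamma^iA_2^b\rangle\;.
\]
So $V$ is stationary, and the mass matrix $\mathcal M=2\,\partial^2V$ is
\begin{equation}\label{M}
g^{-2}\langle\Sigma,\mathcal M\Sigma\rangle=\langle\Sigma,(D_i^2-4D_i)\Sigma\rangle-2\sum_b\langle\Sigma,\Gamma^iA_2^b\rangle^2\;.
\end{equation}
The AdS radius is $L=1/(2g)$.

\subsection{R-symmetry}

For unbroken $i,j$ the gauge generator $TX^{ij}$ is compact, so it commutes with $A_1$. It follows that
\begin{equation}\label{Xizero}
\Xi_{ijkb}=0\;,
\end{equation}
and that a component of $\Xi$ with four unbroken indices vanishes unless all four lie in $W_L$ or all four in $W_R$. Hence $\fr_L\equiv T(\Lambda^2W_L)$ is contained in $\so(W_L)\oplus\so(W_B)$. By \eqref{QC} it is a subalgebra and commutes with $\fr_R\equiv T(\Lambda^2W_R)$.

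The projection of $\fr_L$ to $\so(W_L)$ is $\fk_L=\im\oa_L$, where $\oa_L=1+\Xi_L$ is the restriction of $\oa$ to $\Lambda^2W_L$. Again by \eqref{QC}, the kernel of this projection is central. Therefore $T$ vanishes on every nontrivial irreducible representation of $\fk_L$ in $\ker\oa_L$.

The space $\mathfrak{sl}(2,\R)\oplus\fk_L\oplus(\R^2\otimes W_L)$ is a Lie superalgebra with
\[
\{\zeta\otimes w,\zeta'\otimes w'\}=\langle w,w'\rangle\,\zeta\vee\zeta'+\epsilon(\zeta,\zeta')\,\oa_L(w\wedge w')\;,
\]
normalized so that $\Xi_L=0$ gives $OSp(p|2,\R)$. Indeed, $\Xi_L$ is $\fk_L$-invariant, and it drops out of the Jacobi identity for three odd elements by the Schouten identity on $\R^2$. The representation $W_L$ is irreducible: if orthonormal $w,w'$ lay in complementary invariant subspaces, $w\wedge w'$ would be orthogonal to $\im\oa_L$, whereas $\langle w\wedge w',\oa_L(w\wedge w')\rangle=1$. A nonzero ideal thus contains the odd part and then everything, so the superalgebra is simple.

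The simple superalgebras with even part $\mathfrak{sl}(2,\R)\oplus\fk_L$, $\fk_L$ compact, and odd part made of doublets are classified \cite{Kac,Nahm,GuSiTo}. Their brackets fix $\Xi_L$ up to $O(p)$:
\begin{equation}\label{table}
\small
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $p$ & $\fk_L$ & $\Xi_L$ & $\oa_L$ on $\fk_L$ & $y+p/2$\\ \hline\hline
$OSp(p|2,\R)$ & $p$ & $\so(p)$ & $0$ & $1$ & $p/2$\\ \hline
$SU(k|1,1)$ & $2k$ & $\su(k)\oplus\mathfrak u(1)$ & $-\frac12\omega^2$ & $2,\ 2-k$ & $2k-1$\\ \hline
$OSp(4^*|2k)$ & $4k$ & $\usp(2k)\oplus\su(2)$ & $-\frac12\sum_u\omega_u^2$ & $4,\ -2k$ & $8k+3$\\ \hline
$D^1(2,1;\alpha)$ & $4$ & $\su(2)\oplus\su(2)$ & $\kappa\,{\rm vol}$ & $1\pm\kappa$ & $\kappa^2+2$\\ \hline
$G(3)$ & $7$ & $\mathfrak g_2$ & $\frac12\Phi$ & $3/2$ & $9/2$\\ \hline
$F(4)$ & $8$ & $\so(7)$ & $\frac13\Phi$ & $4/3$ & $43/9$\\ \hline
\end{tabular}
\end{equation}
Here $k\geq3$ in the second line and $k\geq2$ in the third. The forms $\omega$ and $\omega_{1,2,3}$ are K\"ahler forms, and $\Phi$ is the invariant four-form of $G_2$ or $Spin(7)$. In the fourth line $\alpha=(1-\kappa)/(1+\kappa)$. For $\kappa=\pm1$ one $\su(2)$ drops out, leaving $PSU(2|1,1)$. The last column contains
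\[
y\equiv\sum_{j<k<l}\Xi_{ijkl}^2=\tfrac{2}{3p}\tr(\oa_L-1)^2\;,
\]
which is independent of $i$ by irreducibility. The same table describes $-\Xi_R$.

Suppose now that $T=t\neq0$ on a simple subalgebra $\fk_0\subset\so(W_L)$. This holds for every simple ideal of $\fr_L$ that acts trivially on $W_B$, with $-t$ given in \eqref{table}. For $z\in\fk_0$, \eqref{QC} gives $T^2[z,x]=T[z,Tx]=t\,[z,Tx]=t\,T[z,x]$. Hence
\begin{equation}\label{proj}
T^2=t\,T\qquad\text{on all nontrivial representations of }\fk_0\;.
\end{equation}
If $W_L$ contains no $\fk_0$ singlet, we may apply this to $X^{ib}$ with $i\in W_L$. By \eqref{T} and \eqref{massive}, the equation $\eta(TX^{ib},TX^{ib})=t\,\Theta(X^{ib},X^{ib})$ reads
\[
\tfrac12(\mu_b^2-1)-\tfrac14(\mu_b+1)^2-\sum_{K<L}\Xi_{ibKL}^2=\tfrac t2(\mu_b+1)\;.
\]
This is a formula for the gravitino masses,
\begin{equation}\label{grav}
\sum_{K<L}\Xi_{ibKL}^2=\tfrac14(\mu_b+1)(\mu_b-3-2t)\;.
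\end{equation}

\section{Maximally supersymmetric vacua}

Let $A_2=0$. Then $\oc\Sigma$ is a gauge generator for every $\Sigma$, and \eqref{var} requires
\begin{equation}\label{Dc}
D_I\,\oc=0\qquad\text{on }{\bf 128}_s\;.
\end{equation}
Split $\Xi=\Xi_\parallel+\Xi_\perp$ into the terms with and without the index $I$, and likewise $\oc=\theta+\oc_\parallel+\oc_\perp$. Then $D_I=\mu_I+\theta+\oc_\perp-3\oc_\parallel$. The trace of \eqref{Dc} is
\begin{equation}\label{trace}
\sum_{J<K<L}\Xi_{IJKL}^2=4\theta^2+4\mu_I\theta+\tfrac14|\Xi|^2\;,
\end{equation}
where $|\Xi|^2$ is summed over ordered quadruples.

A pair $(A_1,\Xi)$ that is known up to $O(16)$ could give two inequivalent tensors, because a reflection exchanges the two spinor chiralities. Suppose that both solve \eqref{Dc}. Then \eqref{Dc} holds in the whole Clifford algebra, and its part of degree eight is
\[
\Xi_\perp\wedge\Xi_\perp-2\,\Xi_\parallel\wedge\Xi_\perp=0\;.
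\]
The two terms vanish separately, so $\Xi\wedge\Xi=0$. Thus at most one orientation is admissible when $\Xi\wedge\Xi\neq0$.

\subsection{Anti-de Sitter vacua}

Here $\Xi=\Xi_L+\Xi_R$ and $\theta=(q-p)/16$. If $p,q>0$, the difference of \eqref{trace} for $I\in W_L$ and $I\in W_R$ gives
\begin{equation}\label{match}
y_L+p/2=y_R+q/2\;.
\end{equation}
We compare the last column of \eqref{table} for $p+q=16$ and $p\geq q$.

For $q=1,2,3,5$ the right side of \eqref{match} is $q/2$, which is too small. For $(12,4)$ the left side is $6$, $11$ or $27$, so $|\kappa|=2,3,5$. For $(10,6)$ we must match $\{5,9\}$ with $\{3,5\}$, and for $(9,7)$ we must match $\frac92$ with $\{\frac72,\frac92\}$. For $(8,8)$ the four values $4,\frac{43}9,7,19$ are distinct. Together with the three superalgebras that have $p=16$, this leaves twelve cases:
\begin{equation}\label{twelve}
\begin{tabular}{|c|c|c|}\hline
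$N$ & superisometries & gauge group\\ \hline\hline
$(16,0)$ & $OSp(16|2,\R)$ & $E_{8(8)}$\\
 & $SU(8|1,1)$ & $E_{7(7)}\times SL(2)$\\
 & $OSp(4^*|8)$ & $E_{6(6)}\times SL(3)$\\ \hline
$(12,4)$ & $OSp(12|2,\R)\times D^1(2,1;-\frac13)$ & $E_{7(-5)}\times SU(2)$\\
 & $SU(6|1,1)\times D^1(2,1;-\frac12)$ & $E_{6(2)}\times SU(2,1)$\\
 & $OSp(4^*|6)\times D^1(2,1;-\frac23)$ & $F_{4(4)}\times G_{2(2)}$\\ \hline
$(10,6)$ & $OSp(10|2,\R)\times SU(3|1,1)$ & $E_{6(-14)}\times SU(3)$\\ \hline
$(9,7)$ & $OSp(9|2,\R)\times G(3)$ & $F_{4(-20)}\times G_2$\\ \hline
$(8,8)$ & $OSp(8|2,\R)^2$ & $SO(8)^2$\\
 & $F(4)^2$ & $SO(7,1)^2$\\
 & $SU(4|1,1)^2$ & $SO(6,2)^2$\\
 & $OSp(4^*|4)^2$ & $SO(5,3)^2$\\ \hline
\end{tabular}
\end{equation}
In each case $(A_1,\Xi)$ is fixed up to $O(16)$. In the five cases with a factor $OSp(p|2,\R)$, a reflection in $W_L$ preserves $(A_1,\Xi)$, so the two orientations are equivalent. In the other seven $\Xi\wedge\Xi\neq0$. This is clear when $\Xi_L$ and $\Xi_R$ are both nonzero, and it holds for the K\"ahler and quaternionic forms on $\R^{16}$ because their fourth powers are volume forms.

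Each case therefore has at most one solution. It is realized by the gauging of \cite{NS2,FNS} shown in the last column.

\subsection{Minkowski vacua}

Now $A_1=0$ by \eqref{Ward}, so $\oa=\Xi$. By \eqref{QC}, the four-form is invariant under the image of $\Xi:\Lambda^2\R^{16}\to\so(16)$. This is the fundamental identity of a Euclidean three-algebra. Its solutions are the linear combinations of volume forms of mutually orthogonal four-planes \cite{Nagy,Pap,GG}.

By \eqref{trace}, the sum $\sum\Xi_{IJKL}^2$ does not depend on $I$. Unless $\Theta=0$, there are thus four such planes, and their coefficients have equal modulus. Since $\Xi\wedge\Xi\neq0$, the solution is unique up to scale. It is the $SO(4,4)^2$ vacuum of \cite{FNS}.

\section{\boldmath Vacua without maximal supersymmetry for gauge group $SO(6,2)\times SO(6,2)$}

\subsection{Embedding of the gauge group}

We split $\R^{16}$ into eight oriented planes, with Cartan generators $e_r$. The roots are $\pm e_r\pm e_s$ and $\frac12(\sigma_1\dots\sigma_8)$, with an even number of minus signs. We write $\Theta(e_r,e_s)=-a_{rs}$, and we use the same letter for a Cartan generator and its two-form. The linear constraint implies, for any Cartan subalgebra and any root $\gamma$, that the diagonal matrix element of $T$ on the root vector $E_\gamma$ is
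\begin{equation}\label{root}
T_{\gamma\gamma}=\tfrac12\,\Theta(\gamma,\gamma)\;.
\end{equation}
This is derived in appendix~A.

Let $\su(3)$ act on the first three planes, with $\omega=e_1+e_2+e_3$, and let $W'=\R^{10}$ be their complement. We first consider any embedding tensor with $T=-2$ on this $\su(3)$. In the decomposition
\[
{\bf 248}=({\bf 8},{\bf 1})+({\bf 1},{\bf 78})+({\bf 3},{\bf 27})+(\bar{\bf 3},\overline{\bf 27})
\]
we represent the ${\bf 27}={\bf 1}+{\bf 10}+{\bf 16}$ of $\fe_6$ by the roots
\begin{equation}\label{27}
-e_2-e_3\;,\qquad e_1\pm e_r\quad(r\geq4)\;,\qquad \tfrac12(+--;\sigma_4\dots\sigma_8)\;.
\end{equation}
Their $\omega$-charges are $-2$, $1$ and $-\frac12$. The Hermitian form $h(u,v)=-\eta(\bar u,v)$ is positive on ${\bf 1}+{\bf 10}$ and negative on ${\bf 16}$. By \eqref{proj},
\begin{equation}
T=-2P\qquad\text{on }({\bf 3},{\bf 27})\;,
\end{equation}
where $P$ is an $h$-orthogonal projector on the ${\bf 27}$.

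Take any Cartan subalgebra of the complexified $\fe_6$. For a weight $\lambda$ of the ${\bf 27}$, \eqref{root} gives
\[
P_{\lambda\lambda}=\tfrac13-\tfrac14\Theta(\lambda,\lambda)\;.
\]
The sums $\sum\lambda$ and $\sum\lambda\otimes\lambda\otimes\lambda$ vanish, since $E_6$ has no invariants of degree one or three. As semisimple elements are dense, we obtain
\begin{equation}\label{trP}
\tr(PH)=0\qquad\text{for all }H\in\fe_6\;.
\end{equation}
Moreover, a quadratic form that vanishes on all 27 weights is zero, as one sees by inserting the three types in \eqref{27} in turn. So $P$ determines $\Theta$ on $\fe_6$, and hence \emph{$P$ determines the whole embedding tensor}.

Suppose in addition that $P$ annihilates the ${\bf 1}$. Then $T$ is $-2$ on $\su(3)$ and zero on the $(2,0)$ forms of the first three planes. Together with $\su(3)$ invariance, this gives $A_1=1$ on these planes and
\begin{equation}\label{Xi3}
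\Xi=-\tfrac12\,\omega\wedge\omega+\omega\wedge\xi+\Xi'\;,\qquad \xi\in\Lambda^2W'\;,\quad \Xi'\in\Lambda^4W'\;.
\end{equation}
For $i,j$ in two different planes among the three, $TX^{ij}$ has no noncompact part, so $\Gamma^iA_2^i+\Gamma^jA_2^j=0$ (no sums). Applying this to three indices in different planes gives $A_2^i=0$. We thus have an AdS vacuum with $m=1$ and $p\geq6$.

The block of $P$ on the ${\bf 10}$ has real part $\frac14(1+A_1)$ and imaginary part $\pm\frac12\xi$. It is diagonal precisely when $A_1$ and $\xi$ are adapted to the planes, and its entries are then
\begin{equation}\label{P10}
\tfrac14\,(1+\mu_r\pm2a_{1r})\qquad\text{on the root }e_1\pm e_r\;.
\end{equation}

The $N=16$ vacuum of the $SO(6,2)^2$ theory has $A_1=+1$ on the planes $1,\dots,4$, $A_1=-1$ on the others, and
\[
\Xi=-\tfrac12\omega_L^2+\tfrac12\omega_R^2\;,\quad \omega_L=e_1+e_2+e_3+e_4\;,\quad\omega_R=-e_5+e_6+e_7-e_8\;.
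\]
We call this tensor $\Theta_0$. On the spinor weight $\sigma$, $\oc=\frac18\big((\omega_L\!\cdot\sigma)^2-(\omega_R\!\cdot\sigma)^2\big)$, which takes the values $0,\pm2$ on ${\bf 128}_s$. One finds that $T=-2$ on one $\so(6,2)$, $T=+2$ on a commuting one, and $T=0$ on their complement. Among the roots \eqref{27}, the first $\so(6,2)$ contains exactly
\begin{equation}\label{three}
e_1-e_4\;,\qquad \tfrac12(+--;+-+;+-)\;,\qquad \tfrac12(+--;++-;-+)\;.
\end{equation}

\subsection{\boldmath $N=(6,4)$ and $N=(6,6)$}

The two noncompact roots
\begin{equation}
\beta_1=\tfrac12(---;+++;+-)\;,\qquad\beta_2=\tfrac12(---;+++;-+)
\end{equation}
generate an $\su(2,1)\subset\fe_6$. It commutes with the algebra $\su(3)'\subset\fe_6$ that rotates the planes $\alpha=4,5,6$. Under these two algebras, the nine roots
\[
e_1-e_\alpha\;,\qquad e_1-e_\alpha+\beta_1\;,\qquad e_1-e_\alpha+\beta_2
\]
span a subspace $\C^{1,2}\otimes\C^3$ of the ${\bf 27}$. We write their root vectors as $f_0\otimes\varepsilon_\alpha$, $f_1\otimes\varepsilon_\alpha$ and $f_2\otimes\varepsilon_\alpha$, where $f_0$ has norm $+1$ and $f_1,f_2$ have norm $-1$. The three roots \eqref{three} are $f_0\otimes\varepsilon_4$, $f_1\otimes\varepsilon_5$ and $f_2\otimes\varepsilon_6$.

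Now let the scalars take any value in $SU(2,1)/U(2)$. The $T$-tensor is the transform of $\Theta_0$ by an element of $SU(2,1)$. It still has $T=-2$ on $\su(3)$, and
\begin{equation}\label{ImP}
\im P={\rm span}\,\{u_4\otimes\varepsilon_4,\;u_5\otimes\varepsilon_5,\;u_6\otimes\varepsilon_6\}\;,
\end{equation}
where $(u_4,u_5,u_6)$ is the transform of the orthonormal basis $(f_0,f_1,f_2)$.

This $P$ annihilates the ${\bf 1}$. So every such point is a supersymmetric vacuum with $m=1$, and \emph{the potential is constant, $V=-2g^2$, on all of $SU(2,1)/U(2)$}.

The block of $P$ on the ${\bf 10}$ is diagonal. Its only nonzero entries are $x_\alpha=|h(f_0,u_\alpha)|^2/h(u_\alpha,u_\alpha)$, on the roots $e_1-e_\alpha$. Expanding $f_0$ in the basis $u_\alpha$, we may write
\begin{equation}\label{x}
x_4=1+|z_1|^2+|z_2|^2\;,\qquad x_5=-|z_1|^2\;,\qquad x_6=-|z_2|^2\;,
\end{equation}
where $(z_1,z_2)\in\C^2$ are global coordinates on $SU(2,1)/U(2)$. Their phases can be removed by the gauged Cartan torus. From \eqref{P10} we read off
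\begin{equation}\label{mu}
\mu_\alpha=2x_\alpha-1\;,\qquad a_{1\alpha}=-x_\alpha\;,\qquad \mu_7=\mu_8=-1\;.
\end{equation}

By \eqref{Ward}, the supersymmetry is $N=(6,4)$ if $z_1z_2\neq0$. It is $N=(6,6)$ if exactly one $z$ vanishes, and $N=(8,8)$ at the origin. Different unordered pairs $\{|z_1|,|z_2|\}$ give different gravitino masses, and hence inequivalent vacua.

The left superalgebra is $SU(3|1,1)$, by \eqref{Xi3}. The $\su(2)$ with root $e_7+e_8$ commutes with $\su(2,1)$, so it keeps its eigenvalue $T=+2$. By \eqref{table}, the right superalgebra of the $N=(6,4)$ vacua is therefore $PSU(2|1,1)$. For $z_2=0$ the same argument applies to the $\su(3)$ in the right R-symmetry that acts on the planes $6,7,8$, and gives $SU(3|1,1)$.

\subsection{Mass spectra}

On a spinor weight, set
\[
S=\sigma_1+\sigma_2+\sigma_3\;,\qquad Q=\sum_\alpha x_\alpha\sigma_\alpha\;.
\]
Up to complex conjugation, the spinors of both chiralities consist of copies of the ${\bf 16}$. There are three with $S=-1$ and one with $S=3$ in ${\bf 128}_s$, and three with $S=1$ and one with $S=-3$ in ${\bf 128}_c$. Since $\sum x_\alpha=1$, the eigenvalues of $Q$ on the ${\bf 16}$ are $\pm1$ and $\pm\mu_\alpha$, each occurring twice.

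By \eqref{Xi3} and \eqref{mu}, $\oc=\frac18S^2+\frac14SQ+\oc'$, where $\oc'$ acts only on the ${\bf 16}$. We fix $\oc'$ at $S=-1$, where $\oc$ is $-2$ times the block of $P$ on the ${\bf 16}$. Let $\chi_\alpha$ be the component of $u_\alpha\otimes\varepsilon_\alpha$ in the ${\bf 16}$. It has $Q=-\mu_\alpha$. The block of $P$ has the eigenvalue $1-x_\alpha=\frac12(1+Q)$ on $\chi_\alpha$, and vanishes on the orthogonal complement of these three vectors. If $\Pi$ projects onto their span, we obtain
\begin{equation}\label{cS}
\oc=\tfrac18(S^2-1)+\tfrac14(S+1)\,Q-(1+Q)\,\Pi\;.
\end{equation}
The vector and fermion masses are therefore
\begin{equation}\label{masses}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $\oc$, $S=3$ & $\oc$, $S=-1$ & $A_3$, $S=1$ & $A_3$, $S=-3$\\ \hline\hline
$\Pi=0$ & $1+Q$ & $0$ & $Q$ & $2-Q$\\ \hline
$\chi_\alpha$ & $0$ & $\mu_\alpha-1$ & $\mu_\alpha-2$ & $3\mu_\alpha$\\ \hline
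\end{tabular}
\end{equation}

For the scalars take $z_1z_2\neq0$; the other cases follow by continuity. The image of $\oc$ consists of gauge directions, on which $\mathcal M$ vanishes. The spinors $\Gamma^iA_2^b$ are the noncompact parts of $2TX^{ib}$. They are combinations of the $\chi_\alpha$ with $S=-1$ and their conjugates, so they lie in $\im\oc$. For $\Sigma\in\ker\oc$, \eqref{M} thus reduces to
\[
g^{-2}\langle\Sigma,\mathcal M\Sigma\rangle=\langle\Gamma^i\Sigma,(A_3+1)(A_3-3)\,\Gamma^i\Sigma\rangle\;.
\]
The matrix $\Gamma^i$ shifts $S$ by $\pm2$ and does not act on the ${\bf 16}$. From \eqref{masses} we find
\begin{equation}
g^{-2}\mathcal M=\begin{cases}
(Q+1)(Q-3) & S=-1,\ \Pi=0\;,\\
(\mu_\alpha-1)(\mu_\alpha-5) & S=3,\ \text{on }\chi_\alpha\;,\\
0 & \text{otherwise}\;.
\end{cases}
\end{equation}
In the first line the two neighbours $A_3=Q$ and $A_3=2-Q$ give the same value, as they must. The full spectrum with multiplicities is listed in appendix~B.

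\section{\boldmath Absence of further vacua with $N>8$}

We now take an arbitrary AdS vacuum with $8<p+q<16$. We may assume $p\geq q$, so that $p\geq5$ and $1\leq n\leq7$. Let $\fk_0$ be the largest simple ideal of $\fr_L$. By \eqref{table}, it is $\so(p)$, $\su(k)$, $\usp(2k)$, $\mathfrak g_2$ or $\so(7)$. We first show that it acts trivially on $W_B$, and then go through the superalgebras.

\subsection{Charged gravitinos}

Suppose that $\fk_0$ acts nontrivially on $W_B$. Since $n\leq7$, $W_B$ is the sum of singlets and one irreducible representation $W_0$. This is the ${\bf 5}$ of $\so(5)\simeq\usp(4)$, the ${\bf 6}$ of $\so(6)\simeq\su(4)$, the ${\bf 7}$ of $\so(7)$ or $\mathfrak g_2$, or the ${\bf 3}+\bar{\bf 3}$ of $\su(3)$. The commutant of $\fk_0$ in $\so(W_B)$ is abelian. It acts trivially on $W_0$, except for a $\mathfrak u(1)$ in the last case. Recall that $A_2$ is invariant under $\fr_L$ and $\fr_R$, and that $A_2^b\neq0$ for every $b\in W_B$.

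For $p=5,6$ we have $3\leq q\leq5$. The semisimple part of $\fr_R$ acts trivially on $W_B$, so it fixes each spinor $A_2^b$. The algebras $\so(3)$, $\so(4)$ and $\so(5)$ fix no spinor. Hence $q=4$, and the right superalgebra is $PSU(2|1,1)$.

The centre of $\fr_R$ also acts trivially on $W_0$. This needs proof only for $W_0={\bf 3}+\bar{\bf 3}=W_B$. There a nontrivial action would give charges $\pm1$ to $W_B$ and half-odd charges to all spinors, which leaves no invariant $A_2$.

Now apply \eqref{grav} to $-\Theta$ and the right $\su(2)$, with $t=-2$ and $b\in W_0$. The left side vanishes: components with $K,L\notin W_R$ by $\su(2)$ invariance, and the others by \eqref{Xizero} and the triviality of $\fr_R$ on $W_0$. Thus $|\mu_b|=1$, contrary to \eqref{massive}.

For $p=7$ we have $q=2$ and $W_B=W_0$. Then $\fr_R=\so(2)$ acts trivially on $W_B$ and fixes no spinor, which is again impossible.

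For $p=8$ we have $\fk_L=\so(d)\oplus\so(8-d)$ with $d=5,6,7$, acting on $W_L$ as a bispinor. The two spinor representations of $\so(W_L)$ are
\begin{equation}\label{8ab}
{\bf 8}_a=({\bf d},{\bf 1})+({\bf 1},{\bf 8-d})\;,\qquad {\bf 8}_b=\text{bispinor}\;.
\end{equation}
On $W_R\oplus W_B$ the algebra $\so(d)$ acts as a vector plus singlets, so the spinors of this space contain only spinors of $\so(d)$. The $A_2^b$ span tensor representations of $\so(d)$, and must therefore lie in the part of ${\bf 128}_c$ that contains ${\bf 8}_b$.

For $d=5,6$, the factor $\so(8-d)$ acts trivially on $W_B$ and has no singlet in that part, so $A_2=0$. For $d=7$ we have $W_B={\bf 7}$, and that part is ${\bf 8}\otimes{\bf 8}$, which contains the ${\bf 7}$ once. Hence $A_2^b=\Gamma^b\chi$ with a singlet $\chi\in{\bf 128}_s$, and $\Gamma^IA_2^I=0$ forces $\chi=0$.

For $p>8$, $\fk_0$ has no nontrivial real representation of dimension at most seven. So in all cases $\fk_0$ acts trivially on $W_B$, and \eqref{proj} and \eqref{grav} apply.

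\subsection{\boldmath $OSp(p|2,\R)$, $G(3)$ and $F(4)$}

Here $W_L$ has no invariant vector and no invariant two-form. Together with \eqref{Xizero}, this makes the left side of \eqref{grav} vanish. Hence $\mu_b=-1$ or $\mu_b=3+2t$. The latter equals $1$, $0$ and $\frac13$ in the three cases. All these values contradict \eqref{massive}.

\subsection{\boldmath $OSp(4^*|2k)$, and $SU(k|1,1)$ with $k\geq4$}

Choose a quaternionic or complex subspace $W_8\subset W_L$ of real dimension eight, and let $W_8'$ be its complement in $\R^{16}$. The subalgebra $\usp(4)$ or $\su(4)$ of $\fk_0$ that acts only on $W_8$ is $\so(d)$, with $d=5$ or $6$. On it $T=t=-4/(d-4)$. In the notation of \eqref{8ab},
\[
{\bf 128}_s={\bf 8}_a\otimes{\bf 8}'+{\bf 8}_b\otimes{\bf 8}''\;,
\]
where ${\bf 8}'$ and ${\bf 8}''$ are the spinors of $\so(W_8')$.

The vector of $\so(d)$ occurs in $\fe_{8(8)}$ as $({\bf d},{\bf 8-d})\subset\Lambda^2W_8$ and as ${\bf d}\otimes{\bf 8}'$. The first lies in a nontrivial representation inside $\ker\oa_L$, so $T$ vanishes on it. By \eqref{proj}, $T$ acts on the second as $t$ times an orthogonal projector on ${\bf 8}'$. Call its rank $r$.

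The commutators of these gauge generators span an $\so(r)\subset\so({\bf 8}')\simeq\so(W_8')$. By triality it acts on $W_8'$ through spinor representations. This action is irreducible for $r\geq5$, and has irreducible summands of dimension four for $r=3,4$. Being a compact gauge symmetry, it commutes with $A_1$.

We now compute two traces. On ${\bf d}\subset{\bf 8}_a$, each term $-\frac12\omega^2$ of $\Xi$ on $W_8$ contributes $-\frac12$ to $\oc$. The total is $t(8-d)/8$. The other components of $\Xi$ are traceless on ${\bf d}\otimes{\bf 8}'$. Averaging $\oc$ over this space gives $\theta+t(8-d)/8=tr/8$. With $\tr A_1=-16\theta$ we obtain
\begin{equation}\label{tr1}
\theta=\tfrac t8\,(r+d-8)\;,\qquad \tr_{W_8'}A_1=\frac{8(r-4)}{d-4}\;.
\end{equation}
The spinors of $\so(d)$ in $\fe_{8(8)}$ are $W_8\otimes W_8'$ and ${\bf 8}_b\otimes{\bf 8}''$. By \eqref{T}, the trace of $T$ is $-4\tr A_1=64\theta$ on the first and $64\theta$ on the second. By \eqref{proj}, the rank of $T$ on their sum is therefore
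\begin{equation}\label{tr2}
128\,\theta/t=16\,(r+d-8)\;.
\end{equation}

For $i\in W_8$ and $b\in W_B$, the generator $TX^{ib}$ has a nonzero noncompact part. So the rank \eqref{tr2} is positive and $r\geq9-d\geq3$. Since $8<N<16$, the space $W_8'$ contains both unbroken and broken directions. Hence $r\leq4$, and $A_1$ has two fourfold eigenvalues on $W_8'$, namely $\pm1$ and $\mu$ with $|\mu|>1$.

For $r=4$, \eqref{tr1} gives $\mu=\mp1$, a contradiction. For $r=3$ we have $d=6$, and \eqref{tr1} allows only the pair $(+1,-2)$. In that case $k=6$, and the rank \eqref{tr2} is $16$. But $\su(6)$ already has $16$ compact generators in $W_8\otimes W_8'$, and $TX^{ib}$ is independent of them. This case is excluded as well.

\subsection{\boldmath $SU(3|1,1)$}

This is the only remaining case. We have $T=-2$ on $\su(3)$ and $T=0$ on the $(2,0)$ forms, so section~4.1 applies. Our aim is to show that $\im P$ has the form \eqref{ImP}.

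By section~2.2, the form $\xi$ in \eqref{Xi3} lies in $\Lambda^2W_B$ and commutes with $A_1$. For $t=-2$, \eqref{grav} states that $\xi^2=-\frac14(1+A_1)^2$ on $W_B$. So $W_B$ splits into planes $\alpha=4,5,\dots$, which we orient such that
\begin{equation}
a_{1\alpha}=-x_\alpha\;,\qquad x_\alpha\equiv\tfrac12(1+\mu_\alpha)\notin[0,1]\;.
\end{equation}
In particular $n$ is even, and $q\leq p=6$ leaves $n=4$ or $n=6$. The remaining planes span $W_R$. We use the orientation of the eighth plane to make ${\bf 128}_s$ the spinor with an even number of minus signs.

By \eqref{P10}, the block of $P$ on ${\bf 1}+{\bf 10}$ is diagonal. Its entries are $x_\alpha$ on $E_\alpha\equiv E_{e_1-e_\alpha}$ and zero elsewhere. If $E$ is one of the other compact root vectors, $PE$ lies in the definite space ${\bf 16}$ and has norm $h(E,PE)=0$. So $PE=0$. For the $E_\alpha$ we write
\[
PE_\alpha=x_\alpha v_\alpha\;,\qquad v_\alpha=E_\alpha+\chi_\alpha\;,\qquad\chi_\alpha\in{\bf 16}\;.
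\]
Then $h(v_\alpha,v_\beta)=\delta_{\alpha\beta}/x_\alpha$, so the $\chi_\alpha$ are nonzero and mutually orthogonal. An element of $\im P$ that is orthogonal to all $v_\alpha$ is orthogonal to ${\bf 1}+{\bf 10}$. Thus
\begin{equation}
\im P={\rm span}\{v_\alpha\}\oplus U\;,\qquad U\subset{\bf 16}\;,
\end{equation}
with $U$ orthogonal to the $\chi_\alpha$. In particular, $\im P$ contains no nonzero element of ${\bf 1}+{\bf 10}$. Let $\rho=n/2+\dim U$ be the rank of $P$. With $H=\omega$, \eqref{trP} reads $\sum x_\alpha-\frac12(\rho-\sum x_\alpha)=0$, that is
\begin{equation}\label{rho}
\sum_\alpha x_\alpha=\rho/3\;.
\end{equation}

The gauge generator $T\omega=\omega+3\sum x_\alpha e_\alpha$ commutes with $P$. It has charge $1-3x_\alpha$ on $E_\alpha$, and charge $\frac12(3Q-1)$ on the ${\bf 16}$, where $Q=\sum x_\alpha\sigma_\alpha$ as before. The vector $v_\alpha$ must have the same charge as $E_\alpha$. Every $s\in U$ is a gauge generator, so \eqref{QC} gives $[T\omega,s]=T[\omega,s]=s$. Therefore
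\begin{equation}\label{Q}
Q=1-2x_\alpha\quad\text{on }\chi_\alpha\;,\qquad\quad Q=1\quad\text{on }U\;.
\end{equation}

\paragraph{The case $U=0$.}
If $n=4$, \eqref{rho} gives $x_4+x_5=\frac23$, with $x_4>1$ and $x_5<0$, say. Then \eqref{Q} requires $2x_4\pm x_4\pm x_5=1$. One choice of signs gives $\frac23$ and the other three give more than $1$. So $n=6$ and $x_4+x_5+x_6=1$.

Consider a weight that occurs in $\chi_\alpha$, and let $J$ be the set of planes of $W_B$ with $\sigma_\beta=-1$. By \eqref{Q}, $\sum_{\beta\in J}x_\beta=x_\alpha$. If $J$ had zero, two or three elements, one of the $x$'s would equal $0$, $\frac12$ or $1$. Hence $J=\{\beta\}$ with $x_\beta=x_\alpha$. It follows that
\begin{equation}\label{block}
v_\alpha\in\C^{1,2}\otimes{\rm span}\,\{\varepsilon_\beta:\ x_\beta=x_\alpha\}\;.
\end{equation}

\paragraph{The case $U\neq0$.}
Take $s,s'\in U$, placed at two different weights of the ${\bf 3}$. Their commutator is the vector bilinear $s\gamma^Ms'$ of $\so(10)$. It is a compact gauge generator in $(\bar{\bf 3},\overline{\bf 27})$. Since $\im P$ has no compact elements, it vanishes. In particular, every nonzero $s\in U$ is a pure spinor. Fix one. It is a root vector $E_\gamma$ for a suitable Cartan subalgebra of $\so(W')$.

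The commutator of $s$ with its conjugate is proportional to $\gamma$, so $\gamma$ is a gauge generator. So is its $\su(3)$ singlet part $H\in\fe_6$, which is $-\omega/6$ plus one half of the complex structure that $s$ defines on $W'$. Being compact, $H$ commutes with $A_1$ and $\xi$. We may therefore adapt our planes to it as well, so that $\gamma=\frac12(+--;\sigma_4\dots\sigma_8)$.

On a root $\lambda$ in \eqref{27}, $H$ has the eigenvalue $\lambda\cdot\gamma-\frac23$. This is $\frac43$ for $\lambda=\gamma$, and otherwise $\frac13$ or $-\frac23$. In the ${\bf 16}$, the value $-\frac23$ belongs to the weights that differ from $\gamma$ in four signs. These do not occur in $U$, because $s\gamma^Ms'=0$. The vector $v_\alpha$ has the eigenvalue of $E_\alpha$, which is $-\frac23$ if $\sigma_\alpha=+1$ and $\frac13$ otherwise. Let $\nu$ be the number of planes of $W_B$ with $\sigma_\alpha=+1$. Then \eqref{trP} gives
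\[
\tfrac43+\tfrac13(\rho-1-\nu)-\tfrac23\nu=0\;,\qquad\text{so}\qquad\rho=3\nu-3\;.
\]

Since $\rho>n/2$ and $\nu\leq n/2\leq3$, this forces $\nu=n/2$. Then $Q=\sum x_\alpha$ on $s$, and \eqref{Q} and \eqref{rho} give $\rho=3$. Hence $n=4$, $U=\C s$ and $x_4+x_5=1$.

The argument with the set $J$ now shows that $\chi_\alpha$ differs from $s$ in the sign $\sigma_\alpha$, and in no other sign of $W_B$. As it differs in four signs, the three signs of $W_R$ are all reversed. Orient the sixth plane so that $\sigma_6=-1$ on $s$, and set $v_6=s$ and $x_6=0$. Then \eqref{block} holds in this case too.

\paragraph{Reduction to the vacua of section 4.}
In both cases $P$ is a projector of rank three on $\C^{1,2}\otimes\C^3$. By \eqref{trP} for $\su(2,1)$ and $\su(3)'$, both of its partial traces are the identity. If the $x_\alpha$ are distinct, \eqref{block} gives $v_\alpha=u_\alpha\otimes\varepsilon_\alpha$.

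The $x_\alpha$ cannot all equal $\frac13$, so the only other possibility is $x_5=x_6\neq x_4$, up to relabelling. Then $v_4=u_4\otimes\varepsilon_4$. Let $P'$ be the projector onto the definite space spanned by $v_5$ and $v_6$. Its partial trace over $\C^3$ is the projector onto $u_4^\perp$. It is also of the form $\pm\sum_jw_j\,h(w_j,\cdot)$, where the $w_j$ are the $\C^{1,2}$ components of the normalized $v_5,v_6$. Hence all $w_j$ lie in $u_4^\perp$, and $u_4^\perp$ is definite. So $P'$ is an orthogonal projector on $\C^2\otimes\C^2$ whose partial traces are both $1$. In terms of Pauli matrices,
\[
P'=\tfrac12\Big(1+\sum t_{ab}\,\tau_a\otimes\tau_b\Big)\;.
\]
We diagonalize $t_{ab}$ with $SU(2)\times SU(2)$. The condition $P'^2=P'$ then leaves one nonzero entry, equal to $\pm1$. After an $SU(3)'$ rotation, $\im P$ is thus again spanned by product vectors $u_\alpha\otimes\varepsilon_\alpha$.

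Finally, the partial trace over $\C^3$ says that the projectors onto the three $u_\alpha$ sum to the identity. The $u_\alpha$ are therefore an orthogonal basis of $\C^{1,2}$. After relabelling and rescaling, they are the image of $(f_0,f_1,f_2)$ under an element of $SU(2,1)$. So $\im P$ has the form \eqref{ImP}. Since $P$ determines $\Theta$, the gauging is $SO(6,2)^2$ and the vacuum is one of those in section~4.2. This completes the proof of \eqref{result}.

\appendix
\section{\boldmath $E_{8(8)}$ conventions}

The Cartan generators are $e_r=iX^{2r-1,2r}$, with $\eta(e_r,e_s)=\delta_{rs}$. We identify roots with Cartan elements by means of $\eta$. From \eqref{T},
\[
a_{rr}=\tfrac12\big(A_1^{2r-1,2r-1}+A_1^{2r,2r}\big)\;,\qquad a_{rs}=\Xi_{2r-1,2r,2s-1,2s}\quad(r\neq s)\;,
\]
and $\theta=-\frac18\sum_ra_{rr}$. The diagonal matrix elements of $T$ on the root vectors are
\begin{align*}
\gamma&=e_r\pm e_s: & T_{\gamma\gamma}&=-\tfrac12(a_{rr}+a_{ss})\mp a_{rs}\;,\\
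\gamma&=\tfrac12(\sigma_1\dots\sigma_8): & T_{\gamma\gamma}&=\theta-\tfrac14\sum_{r<s}a_{rs}\,\sigma_r\sigma_s\;.
\end{align*}
Both equal $\frac12\Theta(\gamma,\gamma)$. This calculation uses only the linear constraint, which is invariant under $E_8(\C)$. All Cartan subalgebras of the complex algebra are conjugate, so \eqref{root} holds for each of them.

\section{Vacua and mass spectra}

The table lists the eigenvalues for $G_0=SO(6,2)\times SO(6,2)$ at the point $(z_1,z_2)$, with multiplicities as subscripts. Each entry that contains $\mu$ occurs once for each of the three values
\[
\mu=1+2|z_1|^2+2|z_2|^2\;,\qquad\mu=-1-2|z_1|^2\;,\qquad\mu=-1-2|z_2|^2\;.
\]
The zero eigenvalues of $\mathcal M$ include the Goldstone bosons. The entry with an asterisk belongs to the Goldstinos whenever $|\mu|>1$.
\begin{equation}
\begin{tabular}{|l|l|}\hline
$V/g^2$ & $-2$\\ \hline
$\mathcal M/g^2$ & $(\mu+1)(\mu-3)_{(\times12)},\ (\mu-1)(\mu+3)_{(\times6)},$\\
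 & $(\mu-1)(\mu-5)_{(\times2)},\ 0_{(\times56)},\ -4_{(\times12)}$\\ \hline
$\mathcal M^{\rm vec}/g$ & $(\mu-1)_{(\times6)},\ (1+\mu)_{(\times4)},\ (1-\mu)_{(\times2)},\ 2_{(\times4)},\ 0_{(\times88)}$\\ \hline
$A_1$ & $\mu_{(\times2)},\ 1_{(\times6)},\ -1_{(\times4)}$\\ \hline
$A_3$ & $3\mu_{(\times2)^*},\ \mu_{(\times12)},\ -\mu_{(\times6)},\ (\mu-2)_{(\times6)},\ (2-\mu)_{(\times4)},$\\
 & $(2+\mu)_{(\times2)},\ 3_{(\times4)},\ 1_{(\times16)},\ -1_{(\times12)}$\\ \hline
\end{tabular}
\end{equation}
Every eigenvalue of $\mathcal M/g^2$ is a square minus four. Since $L^2=1/(4g^2)$, all scalars obey the Breitenlohner--Freedman bound $\mathcal ML^2\geq-1$ \cite{BF}. At $z_1=z_2=0$ the table has 36 scalars with $\mathcal ML^2=-1$, four with $\mathcal ML^2=3$, and 24 massive vectors, in agreement with the $N=16$ spectrum in \cite{FNS}.

\end{document}
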